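# A short proof that solution manifolds for discrete state-dependent delays are almost graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krisztin and Walther proved that the solution manifold of
$$x'(t)=g\big(x(t-d_1(Lx_t)),\dots,x(t-d_k(Lx_t))\big)$$
is an almost graph over the space $\{\phi:\phi'(0)=0\}$. We give a short, self-contained proof under the same hypotheses. The straightening map is defined by one series and inverted by one contraction of $\mathbb R^{nk}$. The proof also shows that this map takes the domain of the equation onto itself.

## 1. The theorem

Fix $r>0$ and integers $n,k\ge1$, and put $N=nk$. We use maximum norms on $\mathbb R^n$ and $\mathbb R^N$; the theorem does not depend on this choice. Let $C=C([-r,0],\mathbb R^n)$, with the supremum norm $\|\cdot\|$. Let $E=C^1([-r,0],\mathbb R^n)$, with the norm $\|\phi\|+\|\phi'\|$. Openness and differentiability in $E$ refer to this second norm, and diffeomorphisms are of class $C^1$.

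The data are those of [KW]:

- a continuous linear map $L$ from $C$ onto a finite-dimensional real vector space $F$;
- an open set $W\subset F$ and $C^1$ functions $d_1,\dots,d_k:W\to[0,r]$;
- an open set $V\subset\mathbb R^N$ and a $C^1$ map $g:V\to\mathbb R^n$.

The delays may vanish, and no boundedness or convexity is assumed. On the open set $\Omega=\{\phi\in E:L\phi\in W\}$ define
$$p(\phi)=\big(\phi(-d_1(L\phi)),\dots,\phi(-d_k(L\phi))\big)\in\mathbb R^N .$$
The delay equation reads $x'(t)=f(x_t)$, where $x_t(s)=x(t+s)$ and
$$f=g\circ p\quad\text{on}\quad U=\{\phi\in\Omega:p(\phi)\in V\}.$$
As in [KW], assume $U\neq\emptyset$. The *solution manifold* and its flat model are
$$X_f=\{\phi\in U:\phi'(0)=f(\phi)\},\qquad X_0=\{\phi\in E:\phi'(0)=0\}.$$
The closed subspace $X_0$ has the $n$-dimensional complement $\{t\mapsto tc:c\in\mathbb R^n\}$.

We recall two definitions from [W3, KW]. An *almost graph diffeomorphism* with respect to $X_f$, $X_0$ and $U$ is a diffeomorphism $A$ of $U$ onto an open subset of $E$ that satisfies $A(X_f)=X_0\cap A(U)$ and fixes each point of $X_f\cap X_0$.

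A $C^1$ submanifold $X\subset E$ is an *almost graph* over $X_0$ if there are an open subset $D$ of $X_0$ and a $C^1$ map $\alpha:D\to E$ such that

- $\zeta\mapsto\zeta+\alpha(\zeta)$ is a diffeomorphism of $D$ onto $X$;
- $\alpha(\zeta)=0$ for $\zeta\in D\cap X$, and $\alpha(\zeta)\notin X_0$ for $\zeta\in D\setminus X$.

**Theorem.** *The set $U$ is open, and there is a diffeomorphism $A$ of $U$ onto itself such that, for all $\phi\in U$,*
$$A(\phi)'(0)=\phi'(0)-f(\phi),\qquad\text{and}\qquad A(\phi)=\phi\ \text{ if } f(\phi)=0. \tag{1}$$
*The map $A$ is an almost graph diffeomorphism with respect to $X_f$, $X_0$ and $U$. The set $X_f$ is a nonempty $C^1$ submanifold of codimension $n$, and it is an almost graph over $X_0$ with $D=X_0\cap U$.*

This contains the main result of Krisztin and Walther, [KW, Theorem 3.5].

## 2. Earlier work and what is new

Solution manifolds were introduced by Walther [W1]. A graph representation under a boundedness condition on the derivative of $f$ comes from work of Krisztin and Rezounenko [KR]. Walther then obtained almost graph representations for systems with positive delays [W2], a finite atlas of almost graphs under additional hypotheses [W3], and an almost graph representation for a scalar equation whose delay has a zero [W4]. Krisztin and Walther [KW] proved the result for all the systems above.

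The later papers [W5, W6] allow more general delays. Without extra boundedness assumptions they straighten only parts of the manifold, and both reuse the gluing construction of [KW, Proposition 2.2]. There is also a recent preprint [GS] on global straightening of solution manifolds. I did not have access to its statements or proofs, so I make no comparison with it and claim no priority over it. The simplest earlier proof of the full theorem that I know is the one in [KW].

I keep the following ideas from [KR, W2, KW]. One subtracts from $\phi$ a correction that has slope $f(\phi)$ at $0$, lies in $\ker L$, and is small in the supremum norm. Inverting the resulting map is then a problem in $\mathbb R^N$.

In [KW] the correction is built from families of transversals $H_\nu:V\to C^1([-r,0],\mathbb R)$ with $H_\nu(v)'(0)=1$. Their values and derivatives must be dominated by a weight involving $g$, $Dg$ and the distance to the boundary of $V$. Openness of the image and injectivity are then proved separately.

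The new step is to split $g$ itself into compactly supported pieces and to multiply each piece by one fixed function. A geometric series then makes the correction **$\tfrac12$-Lipschitz on all of $\mathbb R^N$ and zero outside $V$**, however $g$ behaves near the boundary. Choosing the terms of a series small while prescribing a derivative at one point is the device familiar from Borel's lemma. The effect on the proof is as follows.

| In [KW] | Here |
|---|---|
| Lemma 2.1: projection, followed by a limit argument and renormalization of the slope | Step 1: a projection that preserves the slope |
| Propositions 2.2 and 3.1: three interlaced exhaustions of $V$, gluing of transversals, the weight, Jacobian and boundary-distance estimates | Step 2: one series and the estimate (5) |
| Propositions 3.2–3.4: a local contraction for openness, injectivity in two cases, the inverse and implicit function theorems, verification of both inverse identities | Step 3: one global contraction and the implicit function theorem |

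The proof also gives $A(U)=U$, whereas in [KW] the image is an implicitly described open set. It uses no result about delay equations. Beyond calculus, it needs only the Weierstrass approximation theorem, partitions of unity on open subsets of $\mathbb R^N$, the contraction principle and the implicit function theorem.

## 3. Proof

We use two elementary properties of $p$.

First, $p$ is $C^1$, so $U$ is open. To check this standard fact, extend each $\phi\in E$ to $\mathbb R$ by its tangent lines at $-r$ and $0$. The evaluation map $(\phi,s)\mapsto\phi(s)$ on $E\times\mathbb R$ has the partial derivatives $\chi\mapsto\chi(s)$ and $\phi'(s)$. Both depend continuously on $(\phi,s)$, the former in operator norm because $|\chi(s)-\chi(t)|\le\|\chi'\|\,|s-t|$. Now apply the chain rule.

Second, adding an element of $Z=E\cap\ker L$ to $\phi$ does not change the delays. Hence
$$\phi+\psi\in\Omega\quad\text{and}\quad|p(\phi+\psi)-p(\phi)|\le\|\psi\|\qquad(\phi\in\Omega,\ \psi\in Z). \tag{2}$$

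### Step 1. Small functions with prescribed slope

*For each $c\in\mathbb R^n$ there are $\psi\in Z$ with $\psi'(0)=c$ and $\|\psi\|$ arbitrarily small.*

The space $X_0$ contains the polynomials in $t^2$, so it is dense in $C$. Thus $L(X_0)$ is a dense subspace of the finite-dimensional space $F$, and so equals $F$. Choose a linear, hence continuous, map $R:F\to X_0$ with $LR=\mathrm{id}_F$. Put $\sigma_m(t)=m^{-1}\sin(mt)\,c$. Then $\sigma_m-RL\sigma_m$ lies in $Z$, has derivative $c$ at $0$, and tends to $0$ in $C$ as $m\to\infty$.

### Step 2. The correction

Take a countable, locally finite, smooth partition of unity $(\rho_i)$ on $V$ whose members have compact support in $V$. With $e_\nu$ the standard basis vectors of $\mathbb R^n$, enumerate the terms of $g=\sum_{i,\nu}(\rho_i g_\nu)e_\nu$ as
$$g=\sum_{j\ge1}a_jc_j ,$$
where each $a_j$ is one of the scalar functions $\rho_ig_\nu$ and $c_j$ is the corresponding $e_\nu$. Extended by zero, $a_j$ is a compactly supported $C^1$ function on $\mathbb R^N$. It therefore has a global Lipschitz constant $\lambda_j$.

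By Step 1, choose $\psi_j\in Z$ with $\psi_j'(0)=c_j$ and $\lambda_j\|\psi_j\|\le2^{-j-1}$. Define
$$G(v)=\sum_{j\ge1}a_j(v)\,\psi_j\qquad(v\in\mathbb R^N).$$
The sum is locally finite on $V$, and all its terms vanish outside $V$. So $G$ maps $\mathbb R^N$ into $Z$, and its restriction to $V$ is a $C^1$ map into $E$. By construction,
$$G(v)'(0)=g(v)\quad\text{for } v\in V, \tag{3}$$
$$G(v)=0\quad\text{if } v\notin V,\text{ or if } v\in V\text{ and } g(v)=0, \tag{4}$$
and, for all $v,w\in\mathbb R^N$,
$$\|G(v)-G(w)\|\le\sum_{j\ge1}\lambda_j\|\psi_j\|\,|v-w|\le\tfrac12|v-w| . \tag{5}$$

### Step 3. The diffeomorphism

By (2) we may define
$$A:\Omega\to\Omega,\qquad A(\phi)=\phi-G(p(\phi)).$$
Fix $\chi\in\Omega$. With the auxiliary unknown $v=p(\phi)$, the equation $A(\phi)=\chi$ is equivalent to
$$\phi=\chi+G(v),\qquad v=T(\chi,v):=p(\chi+G(v)).$$
By (2) and (5), $T(\chi,\cdot)$ is a $\tfrac12$-contraction of $\mathbb R^N$, so it has exactly one fixed point $v(\chi)$. Hence $A$ is a bijection of $\Omega$, with
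$$A^{-1}(\chi)=\chi+G(v(\chi)),\qquad v(\chi)=p(A^{-1}(\chi)). \tag{6}$$
By (4), this bijection fixes each point of $\Omega\setminus U$. Therefore $A(U)=U$, and $v(\chi)\in V$ for $\chi\in U$.

The map $A$ is $C^1$ on $U$, and $T$ is $C^1$ on $U\times V$. By the contraction estimate, $D_vT$ has norm at most $\tfrac12$ there, so $I-D_vT$ is invertible. Near each point of $U$, the implicit function theorem gives a $C^1$ solution of $v=T(\chi,v)$. By uniqueness of the fixed point, this solution is $v(\chi)$. So $A^{-1}$ is $C^1$ on $U$ by (6), and $A:U\to U$ is a diffeomorphism. It satisfies (1) by (3) and (4).

### Step 4. Checking the definitions

By (1), $A(X_f)=X_0\cap U$. Also $A$ fixes each point of $X_f\cap X_0$, since $f$ vanishes there. Thus $A$ is an almost graph diffeomorphism. In particular, $X_f$ is a $C^1$ submanifold of codimension $n$, and $A^{-1}$ maps $D=X_0\cap U$ diffeomorphically onto it.

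The set $D$, and hence $X_f$, is nonempty. Indeed, for $\phi\in U$, Step 1 and (2) give $\psi\in Z$ with $\psi'(0)=-\phi'(0)$ and $p(\phi+\psi)\in V$.

Finally, for $\zeta\in D$ put $\alpha(\zeta)=A^{-1}(\zeta)-\zeta=G(v(\zeta))$. If $\zeta\in X_f$, then $A$ fixes $\zeta$, so $\alpha(\zeta)=0$. If $\alpha(\zeta)\in X_0$, then $g(v(\zeta))=0$ by (3), so $\alpha(\zeta)=0$ by (4), and $\zeta=A^{-1}(\zeta)\in X_f$. Hence $\alpha(\zeta)\notin X_0$ on $D\setminus X_f$, and $X_f$ is an almost graph over $X_0$. ∎

## 4. Two by-products

**The diffeomorphism type of $X_f$ does not depend on $g$.** The set $X_0\cap U$ is determined by $L$, the delay functions and $V$. If $V=\mathbb R^N$, the map $\zeta\mapsto(L\zeta,\zeta-RL\zeta)$ identifies this set, and hence $X_f$, with $W\times(X_0\cap\ker L)$. If also $W=F$, then $A$ is a diffeomorphism of the whole space $E$ that takes $X_f$ onto $X_0$.

**The delays need not be discrete.** The proof used only that $p$ is $C^1$ and satisfies (2). It applies to $f=g\circ p$ for any $C^1$ map $p$ from $\Omega$ into a finite-dimensional normed space such that, for some constant $K>0$,
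$$|p(\phi+\psi)-p(\phi)|\le K\|\psi\|\qquad(\phi\in\Omega,\ \psi\in Z).$$
One only replaces $2^{-j-1}$ by $2^{-j-1}/K$ in Step 2. For example, $g$ may also depend on $Lx_t$ and on the distributed terms $\int_{t-d_\kappa(Lx_t)}^{t}x(s)\,ds$.
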